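\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Far field identification of obstacles in a shallow ocean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the identification of a sound soft obstacle in a three dimensional ocean of finite depth, from far field data at a single frequency. Only the $N$ propagating modes reach the far field, so the uniqueness proofs known in free space do not apply. We show that in a homogeneous ocean uniqueness fails at every frequency, even for obstacles with connected analytic boundary. We then prove, for any smooth stratification, that such an obstacle is determined among all analytic obstacles if an open set of vertical supporting planes touch it at fewer than $N$ interior depths. This threshold is sharp. In particular, two modes determine every submerged, convex, analytic obstacle, whereas one mode need not determine a ball.
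\end{abstract}

\section{Introduction}
In free space, a sound soft obstacle is determined by the far field patterns of all incident plane waves at one frequency. The proofs of this classic theorem \cite{CK} and the factorization method \cite{Kirsch} rest on Rellich's lemma, which recovers the scattered wave from its far field.

The analogous problem for an ocean of finite depth was formulated by Gilbert and Xu in 1989 \cite{GX1,GX2} and is known as the unidentified object problem \cite{GSWX,BGWX}. Here the scattered wave consists of $N$ propagating modes and infinitely many evanescent ones. The latter leave no trace in the far field, and this loss of information was recognized from the start \cite{Xu}. In a waveguide with bounded cross-section the remaining data are a finite matrix, and one cannot expect uniqueness. In the ocean they are an $N\times N$ matrix of functions of two angles, and the unknown is a surface, so counting variables does not decide the question.

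The available uniqueness and reconstruction results use more data. At a fixed frequency they rely on boundary or near field measurements, which contain the evanescent modes \cite{IMN,NS,AGL2}. Far field results require many frequencies, as in \cite{CGZ} for sources and in \cite{CDIP} for perturbed slabs. To our knowledge, it has remained open whether the propagating far field at one frequency determines an obstacle.

In this paper we show that the answer is negative, at every frequency. We also prove a uniqueness theorem for analytic obstacles, under a geometric condition that the counterexamples show to be sharp. The condition compares $N$ with the number of points at which a vertical plane touches the obstacle. The obstacle need not be small or convex, and trapped modes are allowed.

The counterexamples are obtained by transplantation, a technique from spectral geometry \cite{BCDS,LPP}. The uniqueness proof starts from the structure used in the factorization method \cite{Kirsch}: the data are the restriction to incident waves of a form that is coercive up to a compact term. We test this form with exponentially growing waves, as in Ikehata's enclosure method \cite{Ikehata}. We separate the depths with combinations of modes that vanish at prescribed points, as in Prony's method and MUSIC. This yields Taylor series of the boundary, and we conclude by analytic continuation, in the spirit of Kohn and Vogelius \cite{KV}.

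The inverse problem and the results are stated in section \ref{sect:problem}, and the counterexamples are constructed in section \ref{sect:counter}. In section \ref{sect:form} we study the far field form, which we use in section \ref{sect:unique} to prove uniqueness. Section \ref{sect:summary} is a summary. The lemmas are proved in the appendices.

\section{The inverse problem}
\label{sect:problem}
The ocean is the layer $W=\RR^2\times(0,h)$, with horizontal coordinate $\bx=(x,y)$ and depth $z$. The wavenumber $k\in C^\infty([0,h])$ is positive and depends only on $z$. The surface $z=0$ is sound soft and the bottom $z=h$ is sound hard.

An \emph{obstacle} is a nonempty, bounded, open set $D\subset W$ that equals the interior of its closure and is such that $W\setminus\overline D$ is connected. It is \emph{submerged} if $\overline D\subset W$. It is \emph{analytic} if $\partial D\cap W$ is an embedded real analytic surface. No condition is imposed where $\partial D$ meets the surface or the bottom.

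\subsection{The incident waves}
The modes $\psi_j$, $j\ge1$, are the real, orthonormal solutions of
\begin{equation}
\psi_j''+k^2\psi_j=\beta_j^2\psi_j,\qquad \psi_j(0)=\psi_j'(h)=0,
\end{equation}
with $\beta_1^2>\beta_2^2>\dots$ and $\psi_1>0$ on $(0,h]$. We assume as usual that the frequency is not a cut-off, so that $\beta_N^2>0>\beta_{N+1}^2$ for some $N\ge1$. We take $\beta_j>0$ for $j\le N$ and $\beta_j\in i\RR_+$ for $j>N$.

The space $\cV$ of incident waves consists of the functions
\[
v(\bx,z)=\sum_{j=1}^N v_j(\bx)\psi_j(z),\qquad (\Delta_{\bx}+\beta_j^2)v_j=0~\mbox{ in }\RR^2 .
\]
It contains the plane modes $v_{j,\theta}=e^{i\beta_j\theta\cdot\bx}\psi_j(z)$, for $j\le N$ and $\theta\in S^1$. By the Jacobi--Anger expansion, their span is dense in $\cV$ for $C^1$ convergence on bounded sets.

\subsection{The scattered wave}
A \emph{total field} for $D$ and $v\in\cV$ is a function $u\in H^1_{\rm loc}(\overline W)$ that vanishes on $D$ and at $z=0$, and satisfies
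\begin{equation}
\int_W(\nabla u\cdot\nabla\varphi-k^2u\varphi)=0
\label{eq:weak}
\end{equation}
for all $\varphi\in H^1(W)$ of bounded support that vanish on $D$ and at $z=0$. Moreover, $u-v$ must be outgoing. This means that for large $|\bx|$ we have $u-v=\sum_l u_l^{\rm sc}(\bx)\psi_l(z)$, where $u_l^{\rm sc}$ satisfies the Sommerfeld radiation condition if $l\le N$ and decays if $l>N$. We recall in section \ref{sect:form} that $u$ exists, and is unique up to trapped modes that have no far field.

For $v=v_{j,\theta}$ and $l\le N$ we have
\begin{equation}
u_l^{\rm sc}(\bx)=\frac{e^{i\beta_l|\bx|}}{\sqrt{|\bx|}}\Big[F_{lj}(\widehat\bx,\theta)+O(|\bx|^{-1})\Big],\qquad \widehat\bx=\frac{\bx}{|\bx|}.
\end{equation}
The \emph{far field data} of $D$ are the functions $F_{lj}$ on $S^1\times S^1$, for $1\le j,l\le N$. The inverse problem is to determine $D$ from these data.

\subsection{The results}
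The first theorem produces different obstacles with the same data.

\begin{theorem}
\label{thm:counter}
Let $k$ be constant, let $q\ge 2N$ be an integer and set $d=h/q$. Let $O\subset\RR^3$ be an open set that is invariant under the reflections in all the planes $z\in d\,\mathbb{Z}$, and let $\widetilde O=O+(0,0,d)$. If $D=O\cap W$ and $\widetilde D=\widetilde O\cap W$ are obstacles, then they have the same far field data.
\end{theorem}

To state the uniqueness result, define for $\theta\in S^1$ the support function and the contact set
\[
H_D(\theta)=\sup_{(\bx,z)\in D}\bx\cdot\theta,\qquad
C_D(\theta)=\big\{(\bx,z)\in\overline D:\ \bx\cdot\theta=H_D(\theta)\big\}.
\]

\begin{definition}
A connected component $\Sigma$ of $\partial D\cap W$ is $m$-exposed if, for all $\theta$ in some open arc of $S^1$, the set $C_D(\theta)$ has at most $m$ points, lies in $W$ and meets $\Sigma$.
\end{definition}

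\begin{theorem}
\label{thm:unique}
Let $D_1$ be an analytic obstacle such that every component of $\partial D_1\cap W$ is $(N-1)$-exposed. If $D_2$ is any analytic obstacle with the same far field data, then $D_2=D_1$.
\end{theorem}

The geometric condition is imposed only on $D_1$. We show in section \ref{sect:examples} that for every $N$ the theorem becomes false if $N-1$ is replaced by $N$.

\begin{corollary}
\label{cor}
Let $D$ be a submerged analytic obstacle with connected boundary. Its far field data at a single frequency determine it among all analytic obstacles in each of the following cases:\\
(i) $N\ge2$ and $D$ is convex.\\
(ii) $N\ge 2$, for almost every orientation of $D$ in which it is submerged.\\
(iii) $N$ exceeds a number that depends only on $D$.
\end{corollary}

\section{Obstacles with the same far field}
\label{sect:counter}

\subsection{Proof of Theorem \ref{thm:counter}}
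Let $u$ be a total field for $D$ and $v$. Extend it to a function in $H^1_{\rm loc}(\RR^3)$ by
\begin{equation}
u(\bx,-z)=-u(\bx,z),\qquad u(\bx,z+2h)=-u(\bx,z).
\label{eq:sym}
\end{equation}
The extension is even about $z=h$, and it vanishes on $O$ because $h\in d\,\mathbb{Z}$. If $\varphi\in H^1(\RR^3)$ has compact support and vanishes on $O$, then
\[
\sum_{n\in\mathbb{Z}}(-1)^n\big[\varphi(\bx,2nh+z)-\varphi(\bx,2nh-z)\big]
\]
is a test function for \eqref{eq:weak}. Unfolding the integral, we see that $u$ is a weak solution of the Dirichlet problem in $\RR^3\setminus O$.

Consider the averaging operator
\[
\mathcal{M}u(\bx,z)=\tfrac12\big[u(\bx,z+d)+u(\bx,z-d)\big],
\]
which preserves \eqref{eq:sym}. The modes are $\psi_j=\sqrt{2/h}\,\sin\big((j-\frac12)\pi z/h\big)$, so
\[
\mathcal{M}\psi_j=c_j\psi_j,\qquad c_j=\cos\frac{(j-\frac12)\pi}{q}.
\]
Since $q\ge2N$, the numbers $c_1,\dots,c_N$ are positive and distinct. Thus there is an odd polynomial $\Pi$ with $\Pi(c_j)=1$ for all $j\le N$. Define
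\[
\widetilde u=\Pi(\mathcal{M})u .
\]

Because $\Pi$ is odd, $\widetilde u$ is a finite linear combination of vertical translates of $u$ by odd multiples of $d$. Each of these translations maps $O$ onto $\widetilde O$, since $O$ has period $2d$. Therefore $\widetilde u$ vanishes on $\widetilde O$ and is a weak solution outside it. It satisfies \eqref{eq:sym}, so it vanishes at $z=0$. It also satisfies \eqref{eq:weak} for $\widetilde D$, as we see by extending the test function evenly across $z=h$ and then by zero.

The $j$-th mode component of $\widetilde u$ is that of $u$ multiplied by $\Pi(c_j)$. Hence the propagating components are unchanged and the others still decay. We conclude that $\widetilde u$ is a total field for $\widetilde D$, with the same incident wave and the same far field as $u$. $\Box$

\subsection{Examples}
\label{sect:examples}
Take $q=2N$. The obstacles in each pair below are not congruent. They have the same data at the given frequency, and at all lower ones.

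1. For $0<b_1<b_0$, consider the corrugated piles
\[
D_\pm=\big\{(\bx,z)\in W:\ |\bx|<b_0\pm b_1\cos(2N\pi z/h)\big\}.
\]
Both surfaces $\partial D_\pm\cap W$ are connected and analytic. Every contact set of $D_-$ consists of exactly $N$ points of $W$, at the depths $d,3d,\dots,(2N-1)d$. This proves that Theorem \ref{thm:unique} is sharp.

2. A vertical chain of $N$ equal balls of radius less than $d$, centered at the depths $d,3d,\dots,(2N-1)d$, has the same data as a chain of $N-1$ balls and two half balls. For $N=1$, a ball at mid-depth cannot be distinguished from two half balls attached to the surface and the bottom. Thus two modes are necessary in Corollary \ref{cor}(i).

3. Both obstacles can be submerged. Let $0<b<d/2$ and let $O$ consist of equal balls of radius less than $b$, centered on a vertical line at the depths $2nd\pm b$, $n\in\mathbb{Z}$. Then $D$ and $\widetilde D$ are chains of $2N$ balls, whose extreme centers are at distance $h-2b$ and $h-2(d-b)$, respectively.

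\section{The far field form}
\label{sect:form}
We now return to a general $k(z)$. Throughout, $c$ and $C$ are positive constants that may change from line to line.

\subsection{The variational problem}
Choose $R$ so that $|\bx|<R$ on the closures of the obstacles under consideration, and let
\[
W_R=W\cap\{|\bx|<R\},\qquad X=\{w\in H^1(W_R):\ w|_{z=0}=0\}.
\]
Denote by $X_D$ the subspace of functions in $X$ that vanish on $D$.

The outgoing Dirichlet to Neumann map $T$ on $|\bx|=R$ multiplies $e^{in\vartheta}\psi_j(z)$, where $\vartheta$ is the polar angle, by
\[
t_{jn}=\beta_j\,{H_n^{(1)}}'(\beta_jR)/H_n^{(1)}(\beta_jR).
\]
We use the standard facts that $|t_{jn}|\le C(j+|n|)$, $\Re t_{jn}<0$, $\Im t_{jn}>0$ for $j\le N$ and $\Im t_{jn}=0$ for $j>N$ (see for example \cite{AGL1}). They show that the symmetric bilinear form
\[
\fa(w,w')=\int_{W_R}(\nabla w\cdot\nabla w'-k^2ww')-\int_{|\bx|=R}w'\,Tw
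\]
is bounded on $X$ and satisfies
\begin{equation}
\Re\,\fa(w,\overline w)\ge\|w\|_X^2-C\|w\|_{L^2(W_R)}^2 .
\label{eq:garding}
\end{equation}
The total fields are the functions $u=v-w$, where $w\in X$ solves
\begin{equation}
w-v\in X_D,\qquad \fa(w,\varphi)=0,\quad\forall\,\varphi\in X_D,
\label{eq:var}
\end{equation}
and is extended to $|\bx|>R$ as an outgoing wave.

For any $w\in X$ and $v'\in\cV$, Green's formula gives
\begin{equation}
\fa(w,v')=\int_{|\bx|=R}\big(w\,\partial_{|\bx|}v'-v'\,Tw\big).
\label{eq:green}
\end{equation}
Let $\cZ\subset X_D$ be the finite dimensional space of trapped modes, the solutions of \eqref{eq:var} with $v=0$. If $\xi\in\cZ$, then $\Im\,\fa(\xi,\overline\xi)=0$, so the trace of $\xi$ on $|\bx|=R$ has no propagating component. By \eqref{eq:green}, $\fa(\xi,v)=0$ for all $v\in\cV$. The Fredholm alternative now shows that \eqref{eq:var} is solvable, and that the \emph{far field form}
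\begin{equation}
B_D(v,v')=\fa(w,v'),\qquad v,v'\in\cV,
\label{eq:B}
\end{equation}
does not depend on the choice of the solution $w$. By \eqref{eq:var}, we may replace $v'$ on the right by any function in $v'+X_D$. In particular, $B_D$ is symmetric.

The next lemma is proved in Appendix \ref{ap:A}. For $r\in X$ we write
\[
\|r\|_D=\inf_{\varphi\in X_D}\|r-\varphi\|_X,\qquad
\epsilon(r)=\sup_{0\ne\varphi\in X_D}\frac{|\fa(r,\varphi)|}{\|\varphi\|_X}.
\]

\begin{lemma}
\label{lem:est}
For all $r\in X$ that are orthogonal to $\cZ$,
\begin{align}
\|r\|_X^2&\le 2\,\Re\,\fa(r,\overline r)+C\big[\|r\|_{L^2(D)}^2+\epsilon(r)^2\big],
\label{eq:lower}\\
\|r\|_X&\le C\big[\|r\|_D+\epsilon(r)\big].
\label{eq:upper}
\end{align}
\end{lemma}

It follows that $B_D$ is bounded in the norm of $X$. Equation \eqref{eq:green} and the integral formula for planar far field patterns \cite{CK} give
\[
B_D(v_{j,\theta},v_{l,-\widehat\bx})=-\sqrt{8\pi\beta_l}\,e^{-i\pi/4}F_{lj}(\widehat\bx,\theta).
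\]
By density, two obstacles have the same far field data if and only if they have the same form $B_D$. This property is preserved by rigid changes of the horizontal coordinates.

Nested obstacles can always be distinguished, as we prove in Appendix \ref{ap:B}:

\begin{lemma}
\label{lem:nested}
If two obstacles $D_1\subset D_2$ have the same far field data, then $D_1=D_2$.
\end{lemma}

\subsection{The probing waves}
Given $\theta\in S^1$, choose the horizontal coordinates so that $\theta=(1,0)$. Let $\cP$ be the real span of $\psi_1,\dots,\psi_N$. For $\phi=\sum_j\mu_j\psi_j\in\cP$ and large $\tau>0$, define
\begin{equation}
v_\phi=e^{\tau(x+iy)}a_\phi,\qquad
a_\phi=\sum_{j=1}^N\mu_j\psi_j(z)\exp\Big[-\frac{\beta_j^2(x-iy)}{4\tau}\Big].
\label{eq:probe}
\end{equation}
Both $v_\phi$ and $\overline{v_\phi}$ belong to $\cV$. The quotients $\psi_j/\psi_1$ are smooth on $[0,h]$, so
\begin{equation}
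a_\phi/\psi_1=\phi/\psi_1+O(\tau^{-1})\quad\mbox{in }C^\infty(\overline{W_R}).
\label{eq:amp}
\end{equation}
Here and below, the constants may depend on $\phi$ but not on $\tau$.

Let $w_\phi$ solve \eqref{eq:var} with $v=v_\phi$. The data determine the indicator
\begin{equation}
\cI_D(\phi,\widetilde\phi)=B_D\big(v_\phi,\overline{v_{\widetilde\phi}}\big)=\fa\big(w_\phi,\overline{w_{\widetilde\phi}}\big),\qquad \phi,\widetilde\phi\in\cP .
\label{eq:ind}
\end{equation}
Multiplying $v_\phi$ by a cutoff function of $\tau(x-H_D(\theta))$, we get
\begin{equation}
\|v_\phi\|_D\le C\tau e^{\tau H_D(\theta)}.
\label{eq:size}
\end{equation}

Now take $\phi=\psi_1$ and $w_\phi\perp\cZ$. Since $|\partial_xv_\phi|\ge\frac\tau2|v_\phi|$ for large $\tau$, we have $\|w_\phi\|_X\ge\frac\tau2\|w_\phi\|_{L^2(D)}$, and Lemma \ref{lem:est} gives
\begin{equation}
c\,\tau^2\int_De^{2\tau x}\psi_1^2\ \le\ \Re\,\cI_D(\psi_1,\psi_1)\ \le\ C\tau^2e^{2\tau H_D(\theta)} .
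\label{eq:rough}
\end{equation}
Therefore the data of any obstacle determine its support function,
\begin{equation}
H_D(\theta)=\lim_{\tau\to\infty}\frac1{2\tau}\log\Re\,\cI_D(\psi_1,\psi_1).
\label{eq:hull}
\end{equation}

\section{Uniqueness for analytic obstacles}
\label{sect:unique}
Formula \eqref{eq:hull} gives no information about depth. To obtain it, we study the indicator near the contact points. The difficulty is that all these points contribute at the same exponential order, and that nothing is known about the number or the nature of the contacts of the second obstacle.

\subsection{The contact points}
We first choose a direction in which the geometry is regular. The following lemma is proved in Appendix \ref{ap:C}.

\begin{lemma}
\label{lem:geom}
Let $D_1$ be an analytic obstacle, and suppose that $C_{D_1}(\theta_0)$ is a finite subset of $W$.\\
(i) Every neighborhood of $\theta_0$ contains an open arc $I$ on which $C_{D_1}(\theta)$ consists of a constant, finite number $m$ of points of $W$.\\
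(ii) Let $D_2$ be an analytic obstacle with $H_{D_2}=H_{D_1}$. Then there are $\theta\in I$ and horizontal coordinates in which $\theta=(1,0)$, both contact sets lie on the line $\bx=0$, and the following holds near each point $P_i=(0,0,z_i)$ of $C_{D_1}(\theta)$. We have $D_1=\{x<-f_1(y,z)\}$, where
\begin{equation}
f_1=g(y)+s^{2n_1}E_1(y,z),\qquad s=z-\zeta(y),\qquad n_1\ge1 .
\label{eq:normal}
\end{equation}
Here $g$, $\zeta$ and $E_1$ are analytic, $g(0)=g'(0)=0$, $g''(0)>0$, $\zeta(0)=z_i$ and $E_1>0$. Moreover, one of three cases occurs:\\
\hspace*{1em}(a) $P_i\notin\overline{D_2}$.\\
\hspace*{1em}(b) $D_2=\{x<-g(y)\}$ near $P_i$.\\
\hspace*{1em}(c) $D_2=\{x<-f_2(y,z)\}$ near $P_i$, where $f_2=g+s^{2n_2}E_2$, $n_2\ge1$ and $E_2>0$ is analytic. Either $f_2\equiv f_1$, or $f_2-f_1=s^pE$ for an integer $p$ and an analytic function $E$ with $E(0,z_i)\ne0$.
\end{lemma}

\subsection{The depth filters}
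The hypothesis $m\le N-1$ is used only in the next lemma, proved in Appendix \ref{ap:D}.

\begin{lemma}
\label{lem:filter}
Let $z_1,\dots,z_m\in(0,h)$ be distinct, with $m\le N-1$. There is $\phi_0\in\cP$ such that the zeros of $\phi_0/\psi_1$ in $[0,h]$ are exactly $z_1,\dots,z_m$, and they are simple. There are also $\phi_1,\dots,\phi_m\in\cP$ such that $\phi_i(z_j)=\delta_{ij}$.
\end{lemma}

\subsection{The expansion of the indicator}
Consider the setting of Lemma \ref{lem:geom}(ii), with $m\le N-1$. The next lemma splits the indicator into contributions of the points $P_i$ and a remainder. The remainder accounts for all the other contacts, and it is controlled by the single filter $\phi_0$.

\begin{lemma}
\label{lem:split}
Let $D=D_1$, or let $D=D_2$ and suppose that case (b) does not occur. For every integer $L\ge2$ and all $\phi,\widetilde\phi\in\cP$,
\begin{equation}
\cI_D(\phi,\widetilde\phi)=\sum_{i=1}^mJ_i^D(\phi,\widetilde\phi)+\cE_D(\phi,\widetilde\phi)+O(\tau^{2-L}).
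\label{eq:split}
\end{equation}
Here $J_i^D=0$ if $P_i\notin\overline D$. Otherwise $J_i^D$ is the integral \eqref{eq:J}, which depends on $L$ and involves $D$ only near $P_i$. The remainder satisfies
\begin{equation}
|\cE_D(\phi,\widetilde\phi)|\le C\,\Re\,\cE_D(\phi_0,\phi_0)+O(\tau^{2-L}),
\label{eq:dom}
\end{equation}
and $\cE_{D_1}=O(\tau^{2-L})$.
\end{lemma}

The local contributions detect any difference between the Taylor series of the two boundaries:

\begin{lemma}
\label{lem:local}
We have $J_i^{D_1}=o(\tau^{1/2})$. Suppose that case (b) does not occur and that $D_1$ and $D_2$ do not coincide near $P_i$. Then there is $\gamma_i\in\RR$, independent of $L$, such that $\cD_i=J_i^{D_1}-J_i^{D_2}$ satisfies, for large $\tau$,
\begin{align}
|\cD_i(\phi_i,\phi_i)|+|\cD_i(\phi_i,\phi_0)|&\ge c\,\tau^{-\gamma_i},
\label{eq:big}\\
\cD_i(\phi,\widetilde\phi)&=o(\tau^{-\gamma_i})\quad\mbox{if }\phi(z_i)=\widetilde\phi(z_i)=0 .
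\label{eq:small}
\end{align}
\end{lemma}

These lemmas are proved in Appendices \ref{ap:E} and \ref{ap:F}.

\subsection{Proof of Theorem \ref{thm:unique}}
We have $\cI_{D_1}=\cI_{D_2}$ in every direction, and $H_{D_1}=H_{D_2}$ by \eqref{eq:hull}. Let $\Sigma$ be a component of $\partial D_1\cap W$. Apply Lemma \ref{lem:geom} inside an arc on which $\Sigma$ is $(N-1)$-exposed. Then $m\le N-1$, and one of the points $P_i$ lies on $\Sigma$.

Case (b) cannot occur. Indeed, \eqref{eq:rough} would give $\Re\,\cI_{D_2}(\psi_1,\psi_1)\ge c\,\tau^{1/2}$, whereas $\cI_{D_1}(\psi_1,\psi_1)=o(\tau^{1/2})$ by Lemmas \ref{lem:split} and \ref{lem:local}.

Let $S$ be the set of indices $j$ such that $D_1$ and $D_2$ do not coincide near $P_j$, and suppose that $S$ is not empty. Choose $i\in S$ with the smallest exponent $\gamma_i=\gamma$, and take $L\ge2$ with $L>\gamma+2$. Subtracting the two expansions \eqref{eq:split}, we get
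\begin{equation}
\sum_{j\in S}\cD_j(\phi,\widetilde\phi)=\cE_{D_2}(\phi,\widetilde\phi)+o(\tau^{-\gamma}).
\label{eq:balance}
\end{equation}
For $\phi=\widetilde\phi=\phi_0$ the left side is $o(\tau^{-\gamma})$, by \eqref{eq:small}. Hence \eqref{eq:dom} shows that $\cE_{D_2}(\phi,\widetilde\phi)=o(\tau^{-\gamma})$ for all $\phi,\widetilde\phi\in\cP$.

Next, use the pairs $(\phi_i,\phi_i)$ and $(\phi_i,\phi_0)$ in \eqref{eq:balance}. Both $\phi_i$ and $\phi_0$ vanish at $z_j$ for $j\ne i$, so these terms of the sum are $o(\tau^{-\gamma})$. It follows that $\cD_i(\phi_i,\phi_i)$ and $\cD_i(\phi_i,\phi_0)$ are $o(\tau^{-\gamma})$, which contradicts \eqref{eq:big}. Thus $S$ is empty.

We have shown that the connected analytic surface $\Sigma$ has an open piece in common with $\partial D_2\cap W$. The latter is analytic and closed in $W$, so it contains $\Sigma$ by analytic continuation. Since $\Sigma$ was arbitrary, $\partial D_1\cap W\subset\partial D_2$.

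The set $W\setminus\overline{D_2}$ is connected and unbounded and does not meet $\partial D_1$, so it does not meet $D_1$. Therefore $D_1\subset\overline{D_2}$, and then $D_1\subset D_2$. Lemma \ref{lem:nested} gives $D_1=D_2$. $\Box$

\subsection{Proof of Corollary \ref{cor}}
A line meets the compact analytic surface $\partial D$ in a finite set. In case (i) the contact sets are convex, so they are single points, and $\partial D$ is $1$-exposed.

In case (ii) we apply Sard's theorem to the Gauss map, and recall that convex functions are differentiable almost everywhere. It follows that for almost every unit vector in $\RR^3$ the corresponding supporting plane touches $\overline D$ at a single point, of nonzero Gaussian curvature. By the inverse function theorem, the set of such vectors is open. For almost every orientation of $D$ it contains $(1,0,0)$, and then $\partial D$ is $1$-exposed.

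In case (iii), let $H_D$ be differentiable at $\theta_0$. Then $C_D(\theta_0)$ lies on a vertical line, so it is finite. By Lemma \ref{lem:geom}(i), $\partial D$ is $m$-exposed for some $m$ that depends only on $D$. $\Box$

\section{Summary}
\label{sect:summary}
We studied the uniqueness question for a sound soft obstacle in an ocean of finite depth, with far field data at one frequency. In a homogeneous ocean, a vertically periodic obstacle with mirror symmetry and short period has the same data as its shift by half a period. Thus uniqueness fails for any number $N$ of propagating modes. On the other hand, for any smooth stratification, the data determine an analytic obstacle whose boundary components are exposed at fewer than $N$ depths, and this number is optimal.

Our counterexamples are either disconnected or extend to the surface and the bottom, and the uniqueness proof uses analyticity. We do not know whether two different smooth obstacles that are both connected and submerged can have the same data.

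\appendix

\section{Proof of Lemma \ref{lem:est}}
\label{ap:A}
For every $\eta>0$ there is $C_\eta$ such that
\begin{equation}
\|r\|_{L^2(W_R)}\le\eta\|r\|_X+C_\eta\big[\|r\|_{L^2(D)}+\epsilon(r)\big],\qquad\forall\,r\perp\cZ .
\label{eq:ehrling}
\end{equation}
Otherwise, there would be a bounded sequence $r_n\perp\cZ$ in $X$ with $\|r_n\|_{L^2(W_R)}=1$ and $\|r_n\|_{L^2(D)}+\epsilon(r_n)\to0$. Any weak limit belongs to $\cZ$ and is orthogonal to $\cZ$, so it is zero. This contradicts the compactness of the embedding $X\subset L^2(W_R)$.

The bound \eqref{eq:lower} follows from \eqref{eq:garding} and \eqref{eq:ehrling}. For any $r'\in r+X_D$ we have $\|r\|_{L^2(D)}\le\|r'\|_X$ and
\[
|\fa(r,\overline r)|\le|\fa(r,\overline{r'})|+|\fa(r,\overline{r-r'})|\le C\|r\|_X\|r'\|_X+\epsilon(r)\big(\|r\|_X+\|r'\|_X\big).
\]
Substituting in \eqref{eq:lower} and minimizing over $r'$, we get \eqref{eq:upper}. $\Box$

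\section{Proof of Lemma \ref{lem:nested}}
\label{ap:B}
The argument is a form of monotonicity up to a finite dimensional space \cite{HPS}. It uses that a purely evanescent wave remains outgoing after complex conjugation, as in \cite[Appendix D]{BM}.

Let $\mathscr{R}\subset X$ be the linear space of all differences $r=u_1-u_2=w_2-w_1$, where $u_1$ and $u_2$ are total fields for $D_1$ and $D_2$ with a common incident wave $v\in\cV$. Let $r'=w_2'-w_1'$ correspond to $v'$. Since $X_{D_2}\subset X_{D_1}$, the remark after \eqref{eq:B} gives
\[
\fa(w_1,w_1')=\fa(w_1,w_2')=\fa(w_2,w_1')=B_{D_1}(v,v'),\qquad \fa(w_2,w_2')=B_{D_2}(v,v').
\]
The two forms are equal, so $\fa(r,r')=0$ for all $r,r'\in\mathscr{R}$.

We claim that $\mathscr{R}$ is closed under conjugation. By \eqref{eq:green} and Rellich's lemma in the plane, $u_1-v$ and $u_2-v$ have the same propagating part for $|\bx|\ge R$, say
\[
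\sum_{j\le N}\sum_{n\in\mathbb{Z}}c_{jn}H_n^{(1)}(\beta_j|\bx|)e^{in\vartheta}\psi_j(z).
\]
For real arguments, $\overline{H_n^{(1)}}=2J_n-H_n^{(1)}$. Hence $\overline{u_1}$ and $\overline{u_2}$ are total fields with the common incident wave
\[
\overline v+2\sum_{j\le N}\sum_{n\in\mathbb{Z}}\overline{c_{jn}}\,J_n(\beta_j|\bx|)e^{-in\vartheta}\psi_j(z).
\]
This series defines an element of $\cV$, because $c_{jn}H_n^{(1)}(\beta_jR)$ is bounded. The claim follows.

Thus $\fa(r,\overline r)=0$ on $\mathscr{R}$. By \eqref{eq:garding} and compactness, $\mathscr{R}$ has finite dimension.

Suppose that the open set $D_2\setminus\overline{D_1}$ is not empty. On this set $r=u_1$. If $r=0$, unique continuation gives $u_1=0$ in the connected set $W\setminus\overline{D_1}$. Then $v$ is both entire and outgoing, so $v=0$. Therefore $r\mapsto v$ is a well defined linear map of $\mathscr{R}$ onto $\cV$. This is impossible, because $\cV$ has infinite dimension. We conclude that $D_2\subset\overline{D_1}$, and so $D_2=D_1$. $\Box$

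\section{Proof of Lemma \ref{lem:geom}}
\label{ap:C}

\subsection{Proof of statement (i)}
Take $\theta_0=(1,0)$ and write $\theta=(\cos t,\sin t)$. For small $t$, the set $C_{D_1}(\theta)$ lies in small neighborhoods of the points of $C_{D_1}(\theta_0)$. In each of these, $D_1=\{x<-f(y,z)\}$ with $f$ analytic, and a contact point satisfies
\begin{equation}
f_z=0,\qquad f_y=\tan t .
\label{eq:crit}
\end{equation}

We have $f_z\not\equiv0$, because $C_{D_1}(\theta_0)$ contains no segment. By Puiseux's theorem, the zero set of $f_z$ consists locally of the base point and finitely many disjoint half branches, each with a parametrization that is analytic up to the base point. Along a sufficiently short half branch, $f_y$ either vanishes identically or has nonzero derivative away from the base point. Hence for small $t>0$ the solutions of \eqref{eq:crit} are finitely many distinct points that depend analytically on $t$.

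The contact points are those among them that maximize $\bx\cdot\theta$. Two analytic functions of $t$ are identical or agree only on a discrete set. Thus on some arc $I$ the maximizers are the same branches $P_1(t),\dots,P_m(t)$. $\Box$

\subsection{Proof of statement (ii)}
The common support function $H$ is analytic on $I$. Since it is differentiable there, every contact point of either obstacle has the horizontal coordinate
\[
\bx(t)=H\theta+H'\theta^\perp,\qquad\mbox{and}\qquad \bx'(t)=(H+H'')\theta^\perp .
\]
Suppose that $H+H''\equiv0$ on $I$. Then $\bx(t)$ is constant and all the points $P_1(t)$ lie in one finite contact set. So $P_1(t)$ is constant, although the normal at $P_1(t)$ varies. This is a contradiction.

We may therefore shrink $I$ so that $H+H''>0$. Then $\bx(t)$ is an analytic arc of positive curvature, on the boundary of the convex hull of the horizontal projection of either obstacle. Let $\Gamma$ be the vertical cylinder over this arc.

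Fix $i$. After shrinking $I$, the curve $P_i(t)$ is either disjoint from $\overline{D_2}$, which is case (a), or contained in it. In the second case it lies on $\partial D_2$, and $\partial D_2$ is tangent to $\Gamma$ along it.

Consider any two of the surfaces $\Gamma$, $\partial D_1$, $\partial D_2$ that contain the curve. Their order of contact at $P_i(t)$ is upper semicontinuous in $t$, so it is constant on a subarc on which it is minimal. We shrink $I$ in this way for all pairs and all $i$. Then we pick any $\theta\in I$, and choose coordinates with origin at the corresponding $\bx(t)$ and $\theta=(1,0)$.

In these coordinates $\Gamma=\{x=-g(y)\}$, and the curve through $P_i$ is given on $\Gamma$ by $z=\zeta(y)$. If two of the surfaces have infinite order of contact, they coincide near $P_i$. If the order is a constant $p<\infty$ along $s=0$, the difference of their graph functions is $s^p$ times a nonvanishing analytic function. Since $f_1\ge g$ and $f_2\ge g$, the orders of contact with $\Gamma$ are even or infinite, and the corresponding factors are positive. The order is finite for $D_1$, because its contact set is finite. This gives \eqref{eq:normal} and the cases (b) and (c). $\Box$

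\section{Proof of Lemma \ref{lem:filter}}
\label{ap:D}
Sturm's theorem \cite{BH} states that a nontrivial linear combination $\phi=\sum_{j\le n}\mu_j\psi_j$ has at most $n-1$ zeros in $(0,h)$, counted with multiplicity. We first extend this bound to the zeros of $\phi/\psi_1$ in $[0,h]$, with endpoints counted once.

If there are $\nu\ge1$ such zeros, then by Rolle's theorem
\[
\psi_1^2(\phi/\psi_1)'=\phi'\psi_1-\phi\psi_1'
\]
has at least $\nu-1$ interior zeros. It also vanishes at both endpoints. So its derivative, which is $\psi_1\sum_{j\le n}\mu_j(\beta_j^2-\beta_1^2)\psi_j$, has at least $\nu$ interior zeros. This combination is nontrivial, since $\phi/\psi_1$ is not constant. Sturm's theorem gives $\nu\le n-1$.

For $n=m+1\le N$ there is a nontrivial combination $\phi_0$ that vanishes at $z_1,\dots,z_m$. By the bound, these zeros are simple and there are no others. For $n=m$ the bound shows that evaluation at $z_1,\dots,z_m$ is injective, hence bijective, on the span of $\psi_1,\dots,\psi_m$. This gives $\phi_1,\dots,\phi_m$. $\Box$

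\section{Proof of Lemma \ref{lem:split}}
\label{ap:E}
We construct approximate solutions near the points $P_i$ in section \ref{ap:E1}, and estimate the rest in section \ref{ap:E2}. Note that $H_D(\theta)=0$.

For each $i$ we fix a real cutoff $\chi_i\in C_c^\infty(W_R)$, the same for both obstacles. It is the product of a function of $\bx$ and a function of $z$, and it equals $1$ near $P_i$. The supports are disjoint and so small that the descriptions in Lemma \ref{lem:geom} hold on them, that the graph functions satisfy $|\nabla f|^2\le1/3$ there, and that $f\ge c(y^2+s^{2n})$ with the corresponding exponent $n$. In case (a), the support of $\chi_i$ does not meet $\overline{D_2}$.

\subsection{The boundary layer}
\label{ap:E1}
Let $P_i\in\overline D$, with $D=\{x<-f(y,z)\}$ near $P_i$. Introduce the stretched variable $\rho=\tau(x+f)$. For a function $U(\rho,y,z)$, the Helmholtz operator applied to $e^{\tau(x+iy)}U$ gives
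\[
e^{\tau(x+iy)}\big(\tau^2\cL_0+\tau\cL_1+\cL_2\big)U,
\]
where, with $\nabla$ and $\Delta$ acting in $(y,z)$,
\begin{align*}
\cL_0&=(1+|\nabla f|^2)(\partial_\rho^2+\lambda\partial_\rho),\qquad \lambda=\frac{2(1+if_y)}{1+|\nabla f|^2},\\
\cL_1&=(2\nabla f\cdot\nabla+\Delta f)\partial_\rho+2i\partial_y,\qquad \cL_2=\Delta+k^2 .
\end{align*}

Write $a_\phi^f(y,z)=a_\phi(-f(y,z),y,z)$. Set $U_{-1}=0$ and $U_0=a_\phi^fe^{-\lambda\rho}$, and define $U_l$ for $1\le l\le L$ by
\[
\cL_0U_l=-\cL_1U_{l-1}-\cL_2U_{l-2},\qquad U_l|_{\rho=0}=0 .
\]
For a polynomial $Q$ in $\rho$ we have $\cL_0(Qe^{-\lambda\rho})=(1+|\nabla f|^2)(Q''-\lambda Q')e^{-\lambda\rho}$. Hence there is a unique solution $U_l=Q_le^{-\lambda\rho}$ with $Q_l$ polynomial in $\rho$. By induction, the coefficients of $Q_l$ are smooth functions of $y$, $z$, $1/\tau$ and of the derivatives of $f$ of order at most $l+1$. These functions are the same for all $f$.

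Let $U=\sum_{l=0}^L\tau^{-l}U_l$, and define
\[
\widehat w_{\phi,i}=\chi_iv_\phi~\mbox{ in }D,\qquad \widehat w_{\phi,i}=\chi_ie^{\tau(x+iy)}U~\mbox{ outside }D .
\]
This function is continuous across $\partial D$, so it belongs to $X$. We have $\tau x=\rho-\tau f$ and $\Re\lambda\ge3/2$. Thus on both sides the function multiplying $\chi_i$ is bounded by $Ce^{-\tau f-|\rho|/4}$, and its gradient by $\tau$ times this. It follows that $\|\widehat w_{\phi,i}\|_X=O(\tau)$, and that all the terms containing a derivative of $\chi_i$ are exponentially small.

By the recursion, the residual in the Helmholtz equation is $O(\tau^{1-L})$ outside $D$. Integrating by parts on the two sides of $\partial D$, we get for all $\varphi\in X$
\begin{equation}
\fa(\widehat w_{\phi,i},\varphi)=\iint(\chi_i\varphi)\big|_{x=-f}\;e^{-\tau(f-iy)}\,b_\phi\,dy\,dz+O\big(\tau^{1-L}\|\varphi\|_X\big),
\label{eq:jump}
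\end{equation}
where $b_\phi=(1+|\nabla f|^2)(\partial_xa_\phi-\tau\partial_\rho U)$, evaluated on $\partial D$. We define
\begin{equation}
J_i^D(\phi,\widetilde\phi)=\iint\chi_i\big|_{x=-f}\;e^{-2\tau f}\,b_\phi\,\overline{a^f_{\widetilde\phi}}\,dy\,dz .
\label{eq:J}
\end{equation}
The amplitude in this integral has the form
\begin{equation}
b_\phi\,\overline{a^f_{\widetilde\phi}}=\sum_{l=0}^L\tau^{1-l}G_l[f],\qquad G_0[f]=2(1+if_y)\,a_\phi^f\,\overline{a^f_{\widetilde\phi}},
\label{eq:G}
\end{equation}
where $G_l[f]$ is a fixed smooth function of $y$, $z$, $1/\tau$ and of the derivatives of $f$ of order at most $l+1$.

\subsection{The remainder}
\label{ap:E2}
Let $\chi=\sum_{i=1}^m\chi_i$, and let $\widehat w_\phi$ be the sum of the functions $\widehat w_{\phi,i}$ over the points $P_i\in\overline D$. Choose the solution $w_\phi$ so that $r_\phi=w_\phi-\widehat w_\phi$ is orthogonal to $\cZ$. Then
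\begin{equation}
r_\phi=(1-\chi)v_\phi~\mbox{ in }D,\qquad \epsilon(r_\phi)=O(\tau^{1-L}),
\label{eq:r}
\end{equation}
because the integral in \eqref{eq:jump} vanishes for $\varphi\in X_D$. By \eqref{eq:upper} and \eqref{eq:size}, both $r_\phi$ and $w_\phi$ are $O(\tau)$ in $X$.

Since $\widehat w_\phi$ vanishes near $|\bx|=R$, we can write \eqref{eq:ind} as
\[
\cI_D(\phi,\widetilde\phi)=\fa\big(\widehat w_\phi,\overline{w_{\widetilde\phi}}\big)+\overline{\fa\big(\widehat w_{\widetilde\phi},\overline{r_\phi}\big)}+\fa\big(r_\phi,\overline{r_{\widetilde\phi}}\big).
\]
By \eqref{eq:jump}, the first term is $\sum_iJ_i^D+O(\tau^{2-L})$. The second is $O(\tau^{2-L})$, because $\chi_i(1-\chi_i)e^{-2\tau f}$ is exponentially small on $\partial D$. This proves \eqref{eq:split}, with
\[
\cE_D(\phi,\widetilde\phi)=\fa\big(r_\phi,\overline{r_{\widetilde\phi}}\big).
\]

To estimate $\cE_D$, observe that if a fixed smooth function $\eta$ vanishes near $C_D(\theta)$, then
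\begin{equation}
\|\eta v_\phi\|_D=O(e^{-c\tau}).
\label{eq:exp}
\end{equation}
Indeed, $x$ has a negative upper bound on $\overline D\cap\operatorname{supp}\eta$, so we can multiply $\eta v_\phi$ by a cutoff supported in $x<0$ without changing it on $D$. For $D=D_1$ we may take $\eta=1-\chi$. Then \eqref{eq:upper} and \eqref{eq:r} give $\cE_{D_1}=O(\tau^{2-2L})$.

In general, choose a smooth function $\sigma(z)$ that vanishes near $z_1,\dots,z_m$ and is such that $(1-\sigma)(1-\chi)$ vanishes near the line $\bx=0$. This line contains $C_D(\theta)$. By \eqref{eq:exp}, the function $\widetilde v_\phi=\sigma(1-\chi)v_\phi$ satisfies
\[
\|r_\phi-\widetilde v_\phi\|_D=O(e^{-c\tau}).
\]
Lemma \ref{lem:filter} and \eqref{eq:amp} show that $|a_{\phi_0}/\psi_1|\ge c$ near the support of $\sigma$, for large $\tau$. This has two consequences.

First, $\widetilde v_\phi$ is the product of $\widetilde v_{\phi_0}$ and a function that is bounded in $C^1(\overline{W_R})$, uniformly in $\tau$. Multiplication by such a function is bounded for $\|\cdot\|_D$. Thus \eqref{eq:upper} gives
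\begin{equation}
\|r_\phi\|_X\le C\|r_{\phi_0}\|_X+O(\tau^{1-L}).
\label{eq:r1}
\end{equation}

Second, we have
\[
\partial_x\widetilde v_{\phi_0}=\big(\tau+O(1)\big)\widetilde v_{\phi_0}-\sigma(\partial_x\chi)v_{\phi_0}.
\]
The function $\partial_x\chi$ vanishes near the line $\bx=0$, because of the product form of the cutoffs. So the last term is exponentially small on $D$, and
\[
\|r_{\phi_0}\|_{L^2(D)}\le C\tau^{-1}\|r_{\phi_0}\|_X+O(e^{-c\tau}).
\]
For large $\tau$ this term can be absorbed in \eqref{eq:lower}, which becomes
\begin{equation}
\|r_{\phi_0}\|_X^2\le4\,\Re\,\cE_D(\phi_0,\phi_0)+O(\tau^{2-2L}).
\label{eq:r2}
\end{equation}
The bound \eqref{eq:dom} follows from \eqref{eq:r1}, \eqref{eq:r2} and the boundedness of $\fa$. $\Box$

\section{Proof of Lemma \ref{lem:local}}
\label{ap:F}
Up to an exponentially small error, we may drop the cutoff in \eqref{eq:J} and integrate over a small fixed neighborhood of $(0,z_i)$. Below, $E_1^0$, $E_2^0$ and $E^0$ are the values of $E_1$, $E_2$ and $E$ at this point.

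\subsection{Different leading terms}
For the graph function $f_j$ of $D_j$, set $\alpha_j=1/(2n_j)\le1/2$ and change variables by
\begin{equation}
y=\tau^{-1/2}Y,\qquad s=\tau^{-\alpha_j}S .
\label{eq:scale}
\end{equation}
Then $e^{-2\tau f_j}$ is bounded by $e^{-c(Y^2+S^{2n_j})}$ and converges pointwise to
\[
\Theta_j(Y,S)=\exp\big[-g''(0)Y^2-2E_j^0S^{2n_j}\big].
\]
Dominated convergence and \eqref{eq:G} give
\begin{equation}
J_i^{D_j}(\phi,\widetilde\phi)=\tau^{\frac12-\alpha_j}\Big[2\,\phi(z_i)\widetilde\phi(z_i)\iint\Theta_j\,dY\,dS+o(1)\Big].
\label{eq:lead}
\end{equation}
In particular, $J_i^{D_1}=o(\tau^{1/2})$.

In case (a), equation \eqref{eq:lead} proves the lemma with $\gamma_i=\alpha_1-\frac12$. In case (c), suppose that $(n_1,E_1^0)\ne(n_2,E_2^0)$. Then the leading terms of $J_i^{D_1}(\phi_i,\phi_i)$ and $J_i^{D_2}(\phi_i,\phi_i)$ have different exponents or different coefficients. So \eqref{eq:lead} proves the lemma with $\gamma_i=\min(\alpha_1,\alpha_2)-\frac12$.

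\subsection{Equal leading terms}
It remains to consider $n_1=n_2=n$ and $E_1^0=E_2^0$. Then $f_2-f_1=s^pE$ with $p>2n$ and $E^0\ne0$. Write $\alpha=1/(2n)$, $\Theta=\Theta_1=\Theta_2$ and
\[
A=\tau^{\frac32-\alpha-\alpha p}.
\]
Up to an exponentially small error,
\begin{align}
\cD_i={}&\iint\big(e^{-2\tau f_1}-e^{-2\tau f_2}\big)\sum_{l=0}^L\tau^{1-l}G_l[f_1]\,dy\,dz\nonumber\\
&+\iint e^{-2\tau f_2}\sum_{l=0}^L\tau^{1-l}\big(G_l[f_1]-G_l[f_2]\big)\,dy\,dz .
\label{eq:diff}
\end{align}
We use the variables \eqref{eq:scale}, for which $dy\,dz=\tau^{-\frac12-\alpha}\,dY\,dS$.

In the first integral of \eqref{eq:diff},
\begin{align*}
e^{-2\tau f_1}-e^{-2\tau f_2}&=2\tau^{1-\alpha p}S^pE\int_0^1e^{-2\tau[(1-t)f_1+tf_2]}\,dt,\\
\sum_{l=0}^L\tau^{1-l}G_l[f_1]&=2\tau\big[(1+i\partial_yf_1)\phi\widetilde\phi+O(\tau^{-1})\big].
\end{align*}
In the second integral,
\[
G_0[f_1]-G_0[f_2]=2i\,\partial_y(f_1-f_2)\,\phi\widetilde\phi+O\big(\tau^{-1}|s|^{p-1}\big),\qquad \partial_y(f_1-f_2)=O(|s|^{p-1}).
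\]
So the term $l=0$ contributes $A\tau^{\alpha-1}$ times the integral of $\phi\widetilde\phi+O(\tau^{-1})$ against a kernel bounded by $C|S|^{p-1}e^{-c(Y^2+S^{2n})}$. For $l\ge1$ we have
\[
G_l[f_1]-G_l[f_2]=O\big(|s|^{\max(p-l-1,0)}\big).
\]
The contribution of this term is $O(A\tau^{-(l+1)(1-\alpha)})=O(A\tau^{-1})$, because $\alpha\le1/2$.

Altogether,
\begin{equation}
\cD_i(\phi,\widetilde\phi)=A\Big[\iint K_\tau(Y,S)\,\phi(z)\widetilde\phi(z)\,dY\,dS+O(\tau^{-1})\Big],
\label{eq:final}
\end{equation}
where $K_\tau\to4E^0S^p\Theta$ pointwise and $|K_\tau|\le Ce^{-c(Y^2+S^{2n})}$.

Since $z-z_i=s+\zeta(y)-\zeta(0)$, the function $\tau^\alpha(z-z_i)$ is bounded by $C(|S|+|Y|)$. It converges to $S+\kappa Y$, where $\kappa=\zeta'(0)$ if $n=1$ and $\kappa=0$ otherwise. If $p$ is even, \eqref{eq:final} gives
\[
A^{-1}\cD_i(\phi_i,\phi_i)\to4E^0\iint S^p\,\Theta\,dY\,dS\ne0 .
\]
If $p$ is odd, we use that $\phi_0$ has a simple zero at $z_i$ and that $\Theta$ is even in $Y$, to get
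\[
A^{-1}\tau^\alpha\,\cD_i(\phi_i,\phi_0)\to4E^0\phi_0'(z_i)\iint S^{p+1}\,\Theta\,dY\,dS\ne0 .
\]
In both cases \eqref{eq:big} holds with $\tau^{-\gamma_i}=A\tau^{-\alpha}$. If $\phi(z_i)=\widetilde\phi(z_i)=0$, then \eqref{eq:final} gives $\cD_i(\phi,\widetilde\phi)=O(A\tau^{-2\alpha})$, which proves \eqref{eq:small}. $\Box$

\end{document}
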